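# A short proof of tameness for Margulis space-times with parabolics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choi, Drumm and Goldman proved that a Margulis space-time with parabolic holonomy is an open handlebody, and that it has a real projective bordification which is compact apart from finitely many solid tori. We give a short elementary proof. We show that the space-time is fibred by timelike lines over its hyperbolic surface, and that the fibration extends to the bordification. The fibration is obtained by minimizing a convex function of three variables.

## 1. Introduction

Let $E$ be Minkowski space of signature $(2,1)$. Let $\Gamma$ be a free group of finite rank $g\ge2$ acting properly discontinuously on $E$ by isometries, with linear parts in $G=\mathrm{SO}(2,1)^\circ$. Parabolic elements are allowed. The action is free, since $\Gamma$ has no torsion. We use two standard facts.

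* The linear part maps $\Gamma$ isomorphically onto a discrete subgroup of $G$ (Fried–Goldman [FG]). So $\Gamma$ acts on the hyperbolic plane $H$, and $S=H/\Gamma$ is an orientable hyperbolic surface.
* Since $\Gamma$ is finitely generated, $S$ is the union of a compact surface and finitely many cusps and funnels. If $\Omega\subset\partial H$ is the complement of the limit set, then $\Gamma$ acts freely and properly on $H\cup\Omega$, and $\bar S=(H\cup\Omega)/\Gamma$ is the union of a compact surface and the cusps [Be].

**Theorem.**

(a) *There is a smooth equivariant map $\pi:E\to H$ whose fibre over $p$ is a timelike line with direction $p$. The manifold $E/\Gamma$ is diffeomorphic to $S\times\mathbb R$, and hence to the interior of a compact handlebody of genus $g$.*

(b) *$E/\Gamma$ is the interior of a real projective $3$-manifold $M$ whose boundary is a totally geodesic real projective surface. Moreover, $M$ is homeomorphic to $\bar S\times[-1,1]$.*

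(c) *$M$ deformation retracts onto a compact handlebody of genus $g$, obtained by removing finitely many end neighbourhoods homeomorphic to solid tori.*

As in [CDG], the solid tori are products of an annulus with a half-line. The theorem contains the main theorem of Choi–Drumm–Goldman [CDG, Theorem 1.1]. Section 7 removes the assumption on the linear parts, which gives [CDG, Corollary 1.2].

### Previous work

Without parabolics, tameness was proved by Choi–Goldman [CG] and by Danciger–Guéritaud–Kassel [DGK]. The first proof constructs the bordification using [GLM] and $3$-manifold topology. The second constructs a timelike fibration using an extension theory for set-valued vector fields and a maximally stretched lamination.

With parabolics, the only proof I know to be available is that of [CDG]. It uses geodesic currents, the sign theorem of [CD], quantitative estimates for unwinding cusp excursions, parabolic ruled surfaces, compact exhaustions, Dehn's lemma and a Poincaré polyhedron theorem. Danciger, Guéritaud and Kassel have announced another proof, together with the crooked plane conjecture. Their work is still cited as an announcement in Choi's 2026 paper [C].

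### What is new

The contribution is the proof. Beyond the two facts above, it needs only calculus and Brouwer's fixed point theorem. It does not assume the case without parabolics, and it reproves that case. There are three steps.

1. Properness forces a certain integral along long geodesic segments to tend to $+\infty$ (Section 3). Passing to a subsegment that minimizes an integral replaces the unwinding of cusp excursions.
2. One convex minimization turns this asymptotic information into a smooth vector field on $H$ that expands at every point (Section 4). This is the main new construction.
3. The vector field fibres $E$ by lines, and the fibration extends to the sphere at infinity (Sections 5 and 6). All the topology follows from this.

The fibration in (a) and the product structure in (b) go beyond the statement in [CDG]. That paper also gives a properness criterion in terms of Margulis invariants, which is neither used nor reproved here.

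Several ideas are borrowed. The integral in Step 1 comes from Goldman–Labourie–Margulis [GLM], and the use of a normal form in the cusps from [CDG]. Lemmas 2 and 3 are versions of the opposite sign lemmas of Margulis [M] and Charette–Drumm [CD]. The choice of subsegment resembles Pliss's lemma [P]. Step 2 was suggested by the theory of monotone operators: Krauss's saddle functions [K], and the averaging of a primal and a dual object in [BW], applied to invariant extensions in [CSS]. The passage from vector fields to fibrations is from [DGK], who credit Barbot for the idea. The half-circles at infinity are from [CG].

## 2. Notation

Let $V=\mathbb R^3$ with $\langle x,y\rangle=x_1y_1+x_2y_2-x_3y_3$, and define $\times$ by $\langle x\times y,z\rangle=\det(x,y,z)$. A choice of origin identifies $E$ with $V$. We write $\gamma x$ for the linear action and $\gamma\cdot x=\gamma x+u_\gamma$ for the affine action.

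We take $H=\{p:\langle p,p\rangle=-1,\ p_3>0\}$, with base point $o=(0,0,1)$. Then $T_pH=p^\perp$ and $\cosh d(p,q)=-\langle p,q\rangle$. We write $p\to\infty$ when $p$ leaves every compact subset of $H$.

Each $q\in H$ defines a Euclidean norm by $|w|_q^2=\langle w,w\rangle+2\langle w,q\rangle^2$. It satisfies $|\gamma w|_{\gamma q}=|w|_q$ and, by Cauchy–Schwarz,
$$\left|\frac{\langle w,p\rangle}{\langle q,p\rangle}\right|\le\sqrt2\,|w|_q\qquad(p\in H).\tag{1}$$

Geodesics have unit speed. The *frame* of a geodesic $c$ is
$$\xi=c(0)+c'(0),\qquad \nu=c(t)\times c'(t),\qquad \eta=c(0)-c'(0).$$
The null vectors $\xi,\eta$ represent the endpoints of $c$. The unit spacelike vector $\nu$ does not depend on $t$. We have $\xi^\perp=\operatorname{span}(\xi,\nu)$ and $\nu\times\xi=\xi$. The frame is orthogonal for each norm $|\cdot|_{c(t)}$, with
$$|\xi|_{c(t)}=\sqrt2e^{-t},\qquad|\nu|_{c(t)}=1,\qquad|\eta|_{c(t)}=\sqrt2e^{t}.\tag{2}$$
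It suffices to check these statements for $c(t)=(\sinh t,0,\cosh t)$.

## 3. What properness gives

Let $\sigma:H\to E$ be a smooth map with $\sigma(\gamma p)=\gamma\cdot\sigma(p)$. For a unit vector $v\in T_pH$, put
$$f(v)=\langle d\sigma(v),p\times v\rangle,\qquad h(v)=|d\sigma(v)|_p .$$
These functions are $\Gamma$-invariant, and $|f|\le h$. For a geodesic segment $c:[0,T]\to H$,
$$\int_cf:=\int_0^Tf(c'(t))\,dt=\langle\sigma(c(T))-\sigma(c(0)),\nu\rangle.\tag{3}$$

Write each cusp of $S$ in upper half-plane coordinates as $\{y\ge y_0\}/(x\mapsto x+1)$.

**Lemma 1.** *We can choose $\sigma$ so that on each cusp $f=\mu y^2$ and $h\le3|f|$, where $\mu\ne0$ is a constant depending on the cusp.*

*Proof.* The maps $\sigma$ are the sections of an affine bundle over $S$. By a partition of unity, it suffices to define $\sigma$ near each cusp.

Put $L(x)=\big(x,\frac{x^2-1}2,\frac{x^2+1}2\big)$ and
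$$e_1=L/y,\qquad e_2=L',\qquad e_3=yL''/2 .$$
The standard isometry from the upper half-plane to $H$ is $p(x,y)=e_1+e_3$. We have $\det(e_1,e_2,e_3)=\frac12$, and the $e_i$ are orthogonal for $|\cdot|_p$ with squared norms $\frac12,1,\frac12$.

After conjugating in $G$, the cusp group has a generator $\gamma$ with $\gamma L(x)=L(x+1)$. The image of $\gamma-1$ is $(L'')^\perp$, and $\langle L,L''\rangle=-1$. So after moving the origin we have $u_\gamma=-3\mu\int_0^1L$ for some $\mu$. Here $\mu\neq0$, because $\gamma$ fixes no point of $E$. Set
$$\sigma(x,y)=-\mu\Big(3\int_0^xL+\frac{y^2}2L'(x)\Big).$$
Then $\sigma(x+1,y)=\gamma\cdot\sigma(x,y)$. A unit tangent vector has the form
$$v=ay\,\partial_xp+by\,\partial_yp=-be_1+ae_2+be_3,\qquad a^2+b^2=1,$$
and $d\sigma(v)=-\mu y^2(3ae_1+be_2+ae_3)$. Hence
$$f(v)=-\frac{\mu y^2}2\det\begin{pmatrix}3a&b&a\\1&0&1\\-b&a&b\end{pmatrix}=\mu y^2,\qquad h(v)^2=\mu^2y^4(5a^2+b^2).\qquad\square$$

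Fix such a $\sigma$. For hyperbolic $\gamma\in\Gamma$, the integral $\alpha(\gamma)$ of $f$ over the corresponding closed geodesic is the *Margulis invariant*.

Fix one hyperbolic element $\delta\in\Gamma$. Let $\ell$ be its translation length and $(\xi,\nu,\eta)$ the frame of its axis. By (3), $\alpha(\delta)=\langle u_\delta,\nu\rangle$. Since $\delta-1$ is invertible on $\nu^\perp$, we can choose the origin so that
$$\delta\cdot(s\nu+r\xi)=(s+\alpha(\delta))\nu+e^{\ell}r\xi .\tag{4}$$
Thus $\alpha(\delta)\ne0$. Conjugating $\Gamma$ by $x\mapsto-x$ changes the signs of $\sigma$ and $f$ and does not affect the theorem. **So we assume $\alpha(\delta)>0$.**

**Lemma 2.** *Let $c_n:[0,T_n]\to H$ be geodesic segments with $T_n\to\infty$, whose endpoints project into a fixed compact subset of $S$. Suppose that the mean of $h$ on every initial and every terminal subsegment of every $c_n$ is at most a constant $A$. Then $b_n=\int_{c_n}f\to+\infty$.*

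*Proof.* Otherwise, pass to a subsequence on which $b_n$ is bounded above. Let $(\xi_n,\nu_n,\eta_n)$ be the frame of $c_n$, and let $q_n=c_n(T_n)$. After moving the segments by elements of $\Gamma$ and passing to a further subsequence, the points $c_n(0)$ and the frames converge. Since $\Gamma$ fixes no point of $\partial H$, we can also arrange that $\xi_\infty=\lim\xi_n$ is not parallel to $\xi$.

Along $c_n$, the hypothesis gives
$$\int_0^{T_n}e^{-t}h\,dt=\int_0^\infty e^{-s}\int_0^{\min(s,T_n)}h\,dt\,ds\le A.$$
Likewise $\int_0^{T_n}e^th\,dt\le Ae^{T_n}$, and $|b_n|\le AT_n$. By (2), the coefficients of $\eta_n$ and $\xi_n$ in $d\sigma(c_n'(t))$ have absolute value at most $e^{-t}h$ and $e^th$, respectively. Integrating, we get
$$\sigma(q_n)=O(e^{T_n})\,\xi_n+b_n\nu_n+O(1).\tag{5}$$

Let $P_n$ be the projection of $V$ onto $\xi^\perp$ along $\xi_n$. These projections are uniformly bounded, because $\langle\xi_\infty,\xi\rangle\ne0$. Put $x_n=P_n\sigma(q_n)$. We move $x_n$ into a bounded set in two ways.

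First, $x_n-\sigma(q_n)=O(e^{T_n})\,\xi_n$, so $|x_n-\sigma(q_n)|_{q_n}$ is bounded by (2). Choose $\gamma_n\in\Gamma$ with $\gamma_nq_n$ bounded in $H$. By equivariance, $\gamma_n\cdot x_n$ is bounded.

Second, $w=P_n\nu_n$ lies in $\nu_n+\mathbb R\xi_n$, so it is a unit spacelike vector with $w\times\xi_n=\xi_n$. It also lies in $\xi^\perp$, so $w=\varepsilon\nu+O(1)\xi$ with $\varepsilon=\pm1$, and $w\times\xi=\varepsilon\xi$. Now
$$\langle\xi_n,\xi\rangle=\langle w\times\xi_n,\xi\rangle=-\langle\xi_n,w\times\xi\rangle=-\varepsilon\langle\xi_n,\xi\rangle,$$
so $\varepsilon=-1$. By (5),
$$x_n=(-b_n+O(1))\,\nu+O(1+|b_n|)\,\xi .$$
Since $b_n$ is bounded above and $\alpha(\delta)>0$, there are integers $k_n\ge0$ with $k_n\alpha(\delta)+b_n$ bounded. By (4), $\delta^{-k_n}\cdot x_n$ is bounded.

By properness, $\delta^{-k_n}\gamma_n^{-1}$ takes only finitely many values. So $\delta^{-k_n}q_n$ is bounded in $H$. As $k_n\ge0$, the points $q_n$ stay within bounded distance of a ray ending at $[\xi]$. But they converge to $[\xi_\infty]\ne[\xi]$, a contradiction. $\square$

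**Lemma 3.** *For every cusp, $\mu>0$.*

*Proof.* Lemma 2, applied to the iterates of a closed geodesic, shows that $\alpha$ is positive on all hyperbolic elements.

Let $\gamma:z\mapsto z+1$ generate the cusp group, and take $\beta=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ with $c\ne0$. The element $\gamma^k\beta$ has trace $a+d+kc$ and lower left entry $c$. So for large $k$ it is hyperbolic, its translation length is $2\log k+O(1)$, and its axis is a semicircle of radius asymptotic to $k/2$.

This axis meets the horodisc $\{y\ge y_0\}$ in an arc $J_k$ of length $2\log k+O(1)$. The arc is shorter than a period, since $\gamma^k\beta$ moves the horodisc off itself. The rest of the period has bounded length and starts on the boundary of the cusp, so it stays in a fixed compact subset of $S$. Therefore
$$0<\alpha(\gamma^k\beta)=\mu\int_{J_k}y^2+O(1).$$
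The integral tends to $+\infty$ and $\mu\neq0$, so $\mu>0$. $\square$

**Proposition 4.** *Let $K\subset S$ be compact. If $c_n$ are geodesic segments with endpoints over $K$ and lengths $T_n\to\infty$, then $\int_{c_n}f\to+\infty$.*

*Proof.* By convexity, the segments project into a fixed closed metric neighbourhood of the convex core of $S$. This neighbourhood is compact outside the cusps. By Lemmas 1 and 3, over this neighbourhood the set $\{f\le1\}$ is compact and
$$0\le h\le 3f+C$$
for some constant $C$.

Suppose that $\int_{c_n}f\le B$ along a subsequence. Let $J_n$ be a subsegment of $c_n$ on which the integral of $f-1$ is least. Then
$$\int_{J_n}(f-1)\le B-T_n.$$
It follows that $\int_{J_n}f\le B$. Since $f$ is bounded below, it also follows that the length of $J_n$ tends to infinity.

By minimality, the mean of $f$ on each initial or terminal subsegment of $J_n$ is at most $1$, since otherwise we could delete that subsegment. So the corresponding means of $h$ are at most $3+C$. Also $f\le1$ at both ends of $J_n$, so the endpoints lie over a fixed compact set. The segments $J_n$ contradict Lemma 2. $\square$

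## 4. An expanding vector field

A *field* is a continuous map $Y:H\to V$ such that
$$Y(\gamma p)=\gamma Y(p)+u_\gamma\times\gamma p\qquad(\gamma\in\Gamma).\tag{6}$$
It is *tangent* if $\langle Y(p),p\rangle=0$ for all $p$. It is *outward* if, for every $q\in H$,
$$\frac{\langle Y(p),q\rangle}{\langle p,q\rangle}\to+\infty\qquad\text{as }p\to\infty.\tag{7}$$
The convergence is then uniform for $q$ in compact sets. Indeed, for $q$ in a convex polygon the ratio is a weighted mean of its values at the vertices.

**Lemma 5.** *There is an outward field.*

*Proof.* The map $p\mapsto\sigma(p)\times p$ is a field. Let $R(p,q)$ be its ratio in (7). If $c$ is the segment from $q$ to $p$, with length $T$ and normal $\nu_c=c\times c'$, then $q\times p=(\sinh T)\,\nu_c$. So (3) gives
$$R(p,q)=\tanh T\,\Big(\langle\sigma(q),\nu_c\rangle+\int_cf\Big).$$
Let $B_n$ be the closed ball of radius $n$ about $o$. By Proposition 4, $R(p,q)\to+\infty$ as $p\to\infty$ within $\Gamma B_n$, uniformly for $q\in B_n$. In particular, $R\ge-C_n$ on $\Gamma B_n\times B_n$ for some constant $C_n$.

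Choose a continuous $\Gamma$-invariant function $\rho\ge0$ with $\rho\ge n+C_n$ on $\Gamma B_n\setminus\Gamma B_{n-1}$ for all $n\ge1$. The field
$$Y(p)=\sigma(p)\times p+\rho(p)\,p$$
has ratio $R(p,q)+\rho(p)$. If $q\in B_N$, this ratio exceeds $N$ outside $\Gamma B_N$ and tends to $+\infty$ within $\Gamma B_N$. Since $N$ can be arbitrarily large, $Y$ is outward. $\square$

Call a smooth tangent field $X$ *expanding* if $\langle dX(v),v\rangle>0$ for every nonzero tangent vector $v$.

**Proposition 6.** *There is a smooth tangent field $X$ that is expanding and outward.*

The idea is to write each $p$ as a barycentre, with weights given by a convex minimization. This produces two fields: the minimizer $w$, and the weighted average $z$ of $Y$. The expansion of $w+z$ turns out to be an integral of squares.

*Proof.* Let $Y$ be an outward field. Fix a smooth function $\phi:\mathbb R\to[0,\infty)$ such that $\phi=0$ on $(-\infty,0]$, $\phi''>0$ on $(0,\infty)$, and $\phi(s)/s\to\infty$ as $s\to+\infty$. For $p\in H$ and $w\in V$, put
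$$\Psi(p,w)=\int_H\phi\big(\langle Y(a),p\rangle+\langle w,a\rangle\big)\,da-\langle w,p\rangle,$$
where $da$ is hyperbolic area. By (1) and (7), the argument of $\phi$ is negative for $a$ outside a compact set, locally uniformly in $(p,w)$. So $\Psi$ is finite and smooth. It is convex in $w$.

*The minimizer.* For each $w\ne0$ we have $\Psi(p,rw)\to+\infty$ as $r\to+\infty$. If $\langle w,a\rangle>0$ for some $a\in H$, this follows from the superlinear growth of $\phi$. Otherwise $\langle w,p\rangle<0$, because $p$ is interior to the cone spanned by $H$, and it follows from the last term of $\Psi$.

So the convex function $\Psi(p,\cdot)$ has a minimizer $w(p)$. Put
$$s_p(a)=\langle Y(a),p\rangle+\langle w(p),a\rangle,\qquad t_p(a)=\phi'(s_p(a))\ge0 .$$
The vanishing of the derivative in $w$ says that
$$\int t_p(a)\,a\,da=p.\tag{8}$$
In particular, $s_p>0$ on a nonempty open set. Such a set spans $V$, so the Hessian $\int\phi''(s_p)\langle\cdot,a\rangle^2da$ is positive definite. Hence $w(p)$ is unique, and it is smooth in $p$ by the implicit function theorem.

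*The field.* Define
$$z(p)=\int t_p(a)\,Y(a)\,da,\qquad m(p)=\int t_ps_p\,da>0,$$
$$X(p)=\tfrac12\big(w(p)+z(p)+m(p)\,p\big).$$
By (8),
$$\int t_qs_p\,da=\langle z(q),p\rangle+\langle w(p),q\rangle.\tag{9}$$
Taking $q=p$ shows that $X$ is tangent.

*Equivariance.* By (6) and the skew-symmetry of the determinant, the substitution
$$(a,p,w)\mapsto(\gamma a,\ \gamma p,\ \gamma w+u_\gamma\times\gamma p)$$
preserves both $\langle Y(a),p\rangle+\langle w,a\rangle$ and $\langle w,p\rangle$. By uniqueness of the minimizer, $w$ satisfies (6), and $s_{\gamma p}(\gamma a)=s_p(a)$. So $m$ is invariant, and $z$ satisfies (6) by (8). Therefore $X$ satisfies (6).

*Expansion.* Let a dot denote the derivative in $p$ along a nonzero $v\in T_pH$. Differentiating $s_p$, equation (8), and $z$ gives
$$\dot s=\langle Y(a),v\rangle+\langle\dot w,a\rangle,\qquad v=\int\phi''(s_p)\,\dot s\,a\,da,\qquad\dot z=\int\phi''(s_p)\,\dot s\,Y(a)\,da .$$
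Hence $\langle\dot w,v\rangle+\langle\dot z,v\rangle=\int\phi''(s_p)\,\dot s^2da$, and
$$2\langle dX(v),v\rangle=\int\phi''(s_p)\,\dot s^2\,da+m(p)\langle v,v\rangle>0 .$$

*Outwardness.* Fix $q$. We have $t_qs_p\le t_qs_q+t_ps_p$ pointwise. Indeed, both terms on the right are nonnegative; the first bounds the left side when $s_p\le s_q$, and the second does when $s_p>s_q$. So $\int t_qs_p\,da\le m(q)+m(p)$. Using (9) and $\langle p,q\rangle\le-1$, we get
$$2\langle X(p),q\rangle\le\langle z(p),q\rangle-\langle z(q),p\rangle+m(q).\tag{10}$$

Given $N$, condition (7) provides $C\ge0$ with $\langle Y(a),q\rangle\le N\langle a,q\rangle+C$ for all $a$. Pairing (8) with $-p$ shows that $\int t_p\,da\le1$. Integrating the preceding inequality against $t_p$ therefore gives
$$\langle z(p),q\rangle\le N\langle p,q\rangle+C .$$
Insert this in (10) and divide by $\langle p,q\rangle$, which tends to $-\infty$. By (1),
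$$\liminf_{p\to\infty}\frac{2\langle X(p),q\rangle}{\langle p,q\rangle}\ge N-\sqrt2\,|z(q)|_q .$$
Since $N$ is arbitrary, $X$ is outward. $\square$

## 5. The fibration: proof of (a)

The map $x\mapsto x\times p$ sends $V$ onto $p^\perp$ with kernel $\mathbb Rp$. So
$$\ell_p=\{x\in E:\ x\times p=X(p)\}$$
is a line with direction $p$. By (6), $\gamma\cdot\ell_p=\ell_{\gamma p}$.

A point $x$ lies on $\ell_p$ exactly when $p$ is a zero of the tangent vector field $X_x(p)=X(p)-x\times p$. Along any geodesic $c$ we have $c''=c$, so
$$\frac d{dt}\langle X_x(c),c'\rangle=\langle dX_x(c'),c'\rangle=\langle dX(c'),c'\rangle>0 .$$
Thus $X_x$ has at most one zero, and any zero is nondegenerate.

By (1) and (7), $\langle X_x(p),o\rangle<0$ when $p$ is far from $o$. This says that $X_x$ points outward along large circles about $o$. By Brouwer's theorem, $X_x$ has a zero $\pi(x)$. The map $\pi$ is equivariant, has fibres $\ell_p$, and is smooth by the implicit function theorem.

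The map
$$E\to H\times\mathbb R,\qquad x\mapsto\big(\pi(x),\ \langle x-\sigma(\pi(x)),\pi(x)\rangle\big)\tag{11}$$
is a diffeomorphism. Its inverse is found by solving the linear equations $x\times p=X(p)$ and $\langle x-\sigma(p),p\rangle=t$, whose unique solution depends smoothly on $(p,t)$. The second coordinate of (11) is $\Gamma$-invariant. So $E/\Gamma$ is diffeomorphic to $S\times\mathbb R$.

The orientable surface $S$ has finite type and free fundamental group of rank $g$, so it is the interior of a disc with $g$ bands. Hence $S\times\mathbb R$ is the interior of a ball with $g$ orientable one-handles. $\square$

## 6. The boundary: proof of (b) and (c)

Embed $E$ in the sphere $S^3$ of rays in $\mathbb R\times V$ by $x\mapsto[1:x]$. Its closure $\bar E$ is a closed hemisphere, on which $\Gamma$ acts projectively. The boundary $\partial E$ is the sphere of rays in $V$. We identify $\bar H=H\cup\partial H$ with the disc of future causal rays.

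To each $p\in\bar H$ we attach a closed half great circle $I_p\subset\bar E$ from $-p$ to $p$. For $p\in H$, let $I_p$ be the closure of $\ell_p$. For $p=[\xi]\in\partial H$, let
$$I_p=\{[w]\in\partial E:\ w\times\xi\in\mathbb R_{\ge0}\,\xi\}=\{[s\nu+r\xi]:\ s\ge0\},$$
where $(\xi,\nu,\eta)$ is the frame of any geodesic ending at $p$.

These half-circles partition $\bar E$. For points of $E$ this was proved in Section 5, and for causal rays it is clear. For a unit spacelike vector $w$, the map $x\mapsto w\times x$ has eigenvalues $0,1,-1$. Its kernel is spacelike and its $1$-eigenline is null, so $[w]$ lies on exactly one $I_p$. Thus $\pi$ extends to an equivariant map $\bar\pi:\bar E\to\bar H$ with fibres $I_p$.

**Lemma 7.** *The map $\bar\pi$ is continuous.*

*Proof.* Since $E$ is dense in $\bar E$, it suffices to show that $\pi(x_n)\to\bar\pi(x)$ whenever $x_n\in E$ converge to $x\in\bar E$. We may assume that $x=[w]\in\partial E$. By compactness, we may also assume that $p_n=\pi(x_n)$ converges to some $p\in\bar H$. We must show that $x\in I_p$.

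If $p\in H$, then $x_n\times p_n=X(p_n)$ is bounded. So $w\times p=0$, and $x=\pm p\in I_p$.

Suppose that $p=[\xi]\in\partial H$. For each $q\in H$, outwardness gives $\langle x_n\times p_n,q\rangle<0$ for large $n$. Rescaling and passing to the limit gives $\langle w\times\xi,q\rangle\le0$ for all $q\in H$. So $w\times\xi$ is zero or future causal. It is also orthogonal to $\xi$, so it lies in $\mathbb R_{\ge0}\,\xi$. Thus $x\in I_p$. $\square$

The set $U=\bar\pi^{-1}(H\cup\Omega)$ is therefore open in $\bar E$, and it contains $E$. The group $\Gamma$ acts freely and properly on $U$, because it does so on $H\cup\Omega$. Hence
$$M=U/\Gamma$$
is a real projective manifold with interior $E/\Gamma$. Its boundary $(U\cap\partial E)/\Gamma$ is totally geodesic, since $\partial E$ is a great sphere.

For $x\in\bar E$, let $\theta(x)$ be the cosine of the spherical distance from $x$ to $\bar\pi(x)$. This function is continuous. It maps each $I_p$, oriented from $-p$ to $p$, onto $[-1,1]$ by an increasing homeomorphism. Choose a continuous function $\chi\ge0$ on $H\cup\Omega$ such that $\sum_\gamma\chi\circ\gamma$ is locally finite and equal to $1$. Put
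$$\tau(x)=\sum_{\gamma\in\Gamma}\chi(\gamma\bar\pi(x))\,\theta(\gamma\cdot x)\qquad(x\in U).\tag{12}$$
Then $\tau$ is continuous and $\Gamma$-invariant. On each fibre it is a convex combination of increasing homeomorphisms onto $[-1,1]$. So
$$(\bar\pi,\tau):U\to(H\cup\Omega)\times[-1,1]$$
is a continuous equivariant bijection. It is proper because $\bar E$ is compact, so it is a homeomorphism. Thus $M\cong\bar S\times[-1,1]$, which proves (b).

Finally, $\bar S$ is the union of a compact surface $S_0$, which is a disc with $g$ bands, and finitely many disjoint cusps $S^1\times[0,\infty)$. So $M$ is the union of the compact handlebody $S_0\times[-1,1]$ and finitely many solid tori $S^1\times[-1,1]\times[0,\infty)$. Each of these is a neighbourhood of an end. Contracting the factors $[0,\infty)$ deformation retracts $M$ onto the handlebody. This proves (c). $\square$

## 7. Arbitrary linear parts

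**Corollary.** *The theorem holds for linear parts in $\mathrm O(2,1)$, with $S\times\mathbb R$ and $\bar S\times[-1,1]$ replaced by the line and interval bundles with orientable total space.*

*Proof.* Let $\Gamma'\subset\Gamma$ be the normal subgroup of finite index with linear parts in $G$. Let $\gamma\in\Gamma$ act on $H$ by $\hat\gamma=\varepsilon(\gamma)\gamma$, where $\varepsilon(\gamma)=\pm1$ records its effect on time orientation. The action on $H\cup\Omega$ is proper because that of $\Gamma'$ is. It is free because $\Gamma$ has no torsion.

Construct $X$ and the lines $\ell_p$ for $\Gamma'$. An element $\gamma\in\Gamma$ carries these lines to another $\Gamma'$-invariant family, whose field is
$$X^\gamma(\hat\gamma p)=\det(\gamma)\,\hat\gamma X(p)+u_\gamma\times\hat\gamma p .$$
By (6), the integral of $\langle dX^\gamma(c'),c'\rangle$ over a period of the axis of $\delta$ is $\alpha(\delta)>0$. The integrand has the sign of $\det\gamma$, so $\det\gamma=1$. Thus $E/\Gamma$ is orientable, and each $X^\gamma$ is expanding and outward.

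Replace $X$ by the average of the $X^\gamma$ over $\Gamma/\Gamma'$. Then $\pi$ is $\Gamma$-equivariant, and so is $\bar\pi$ by continuity. In (11), use any smooth $\Gamma$-equivariant $\sigma$. In (12), sum over $\Gamma$ with the additional factor $\varepsilon(\gamma)$. Both fibre coordinates then transform by $\varepsilon$. So $E/\Gamma$ and $M$ are the line and interval bundles associated with $\varepsilon$.

An orientable total space of an interval bundle over a disc with $g$ bands is a handlebody of genus $g$. Since $\det\hat\gamma=\varepsilon(\gamma)$ and cusps are orientable, the bundle is trivial over each cusp. Statement (c) follows as before. $\square$

## References

[Be] A. F. Beardon, *The Geometry of Discrete Groups*, Graduate Texts in Mathematics 91, Springer, 1983.

[BW] H. H. Bauschke and X. Wang, *Firmly nonexpansive and Kirszbraun–Valentine extensions: a constructive approach via monotone operator theory*, arXiv:0807.1257.

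[C] S. Choi, *The stability of Margulis space-times with parabolic holonomy elements*, arXiv:2606.11694.

[CD] V. Charette and T. Drumm, *The Margulis invariant for parabolic transformations*, Proc. Amer. Math. Soc. 133 (2005), 2439–2447.

[CDG] S. Choi, T. Drumm and W. Goldman, *Tameness of Margulis space-times with parabolics*, arXiv:1710.09162.

[CG] S. Choi and W. Goldman, *Topological tameness of Margulis spacetimes*, Amer. J. Math. 139 (2017), 297–345.

[CSS] G. Cavagnari, G. Savaré and G. E. Sodini, *Extension of monotone operators and Lipschitz maps invariant for a group of isometries*, arXiv:2305.04678.

[DGK] J. Danciger, F. Guéritaud and F. Kassel, *Geometry and topology of complete Lorentz spacetimes of constant curvature*, Ann. Sci. Éc. Norm. Supér. 49 (2016), 1–56.

[FG] D. Fried and W. Goldman, *Three-dimensional affine crystallographic groups*, Adv. Math. 47 (1983), 1–49.

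[GLM] W. Goldman, F. Labourie and G. Margulis, *Proper affine actions and geodesic flows of hyperbolic surfaces*, Ann. of Math. 170 (2009), 1051–1083.

[K] E. Krauss, *Maximal monotone operators and saddle functions I*, Z. Anal. Anwend. 5 (1986), 333–346.

[M] G. Margulis, *Complete affine locally flat manifolds with a free fundamental group*, J. Soviet Math. 36 (1987), 129–139.

[P] V. A. Pliss, *On a conjecture of Smale*, Differ. Uravn. 8 (1972), 268–282.
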